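\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Stationary and mixing increments]{Stochastic solutions with stationary and mixing increments for generalized time-fractional evolution equations}
\author{Claude}
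\date{Autonomous unpublished manuscript}

\begin{abstract}
We study evolution equations with a homogeneous memory kernel of subordination type and of order $\beta$, and with an arbitrary L\'evy generator on $\R^d$ in space. Every generator has two critical orders $\beta_-\le1\le\beta_+$ such that the equation is solved by a process with stationary increments if and only if $\beta_-\le\beta\le\beta_+$. Strictly between these orders, and for $\beta\neq1$, the increments can be made mixing under a mild condition on the kernel. In particular, the time-fractional heat equation and the governing equation of generalized grey Brownian motion do not force ergodicity breaking. We characterize $\beta_-$ by fractional energies of step functions and show that it vanishes exactly for symmetric generators. For the space-time fractional diffusion equation this gives a sharp threshold on the skewness.
\end{abstract}

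\maketitle

\section{Introduction}

One path of a Brownian motion $B$ determines every solution of the heat equation. The increments of $B$ are stationary and mixing, so that the ergodic theorem turns $u(t,x)=\E[u_0(x+B_t)]$ into
\begin{equation}\label{eq:path}
u(t,x)=\lim_{T\to\infty}\frac1T\int_0^T u_0(x+B_{s+t}-B_s)\,ds\qquad\text{a.s.}
\end{equation}
Identities of this kind allow one to compare an evolution equation with the record of a single tracked particle.

In models of anomalous diffusion, the heat equation gives way to equations with memory,
\begin{equation}\label{eq:main}
u(t,x)=u_0(x)+\int_0^t k(t,s)Lu(s,x)\,ds,\qquad t>0,\quad x\in\R^d,
\end{equation}
where $L$ generates a L\'evy process $Y$. The kernel $k(t,s)=(t-s)^{\beta-1}/\Gamma(\beta)$ corresponds to the Caputo derivative of order $\beta\in(0,1]$. Two families of stochastic solutions are in common use, and for $\beta<1$ neither satisfies \eqref{eq:path}.

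The first family comes from continuous time random walks and consists of the process $Y$ run along an inverse stable subordinator \cite{BM}. Its increments are not stationary and its time averages stay random \cite{He}. For clocks with finite mean one can restore stationarity and mixing by a delay \cite{MS}, but the delay changes the marginal laws.

The second family starts from grey Brownian motion and its generalization \cite{Sch,MM}, a fractional Brownian motion multiplied by an independent factor $\sqrt A$. Pagnini and Paradisi \cite{PP} extended this construction to the symmetric fractional Laplacian. Bender and Butko \cite{BB} treated general homogeneous kernels and, by means of linear fractional stable motion, one-dimensional stable generators in a restricted range of skewness. All these processes have stationary increments. However, $A$ is frozen along the path, and so they are not ergodic. Ergodicity breaking of this kind has been proposed as the origin of fractional kinetics in random media \cite{Mol}; see \cite{LGP} for a recent comparison of the available models. The only ergodic solutions of the Caputo equation with $\beta<1$ that we know of arise from iterating two-sided Brownian motions, and they are tied to the orders $2^{-n}$ (cf.\ \cite{OB}).

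This leaves the following questions. Which equations \eqref{eq:main} have a solution with stationary increments? Is the restriction on the skewness in \cite{BB} a feature of the method or of the equation? Does the equation itself dictate ergodicity breaking?

We answer these questions for homogeneous kernels and arbitrary L\'evy generators. Section~\ref{sec:results} states that the admissible orders form an interval which depends only on $L$, describes its end points, and asserts that mixing solutions exist in its interior. The proofs are given in Section~\ref{sec:proofs}. The main idea is to replace the frozen factor $A$ by a random field $A(s,t)$, indexed by time intervals, which varies slowly both in position and in scale. We then realize $A(s,t)(t-s)^\beta$ \emph{exactly} as a moment of the increments of a monotone time change. In Section~\ref{sec:RF} we consider the Riesz--Feller derivative of order $\alpha$ and show that there is a true threshold on the skewness. It equals $\min\{\alpha,\beta\}$ when $\alpha+\beta\le1$, and it is the best constant of an inequality in general.

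Several ingredients are borrowed. Superpositions of randomly placed and dilated profiles go back to Takenaka \cite{Ta} and to Cioczek-Georges and Mandelbrot \cite{CM}. Takenaka's construction already yields non-ergodic solutions for symmetric $L$ and $\beta<1$. Ramp profiles appear in \cite{KT}, null recurrent clocks in \cite{OS}, and infinitely divisible processes with scaling exponents in \cite{BKP}.

\section{Critical orders and solutions with mixing increments}\label{sec:results}

\subsection{Existence and mixing}

We work under the following two assumptions throughout.

\begin{assumption}\label{ass:psi}
The operator $L$ has symbol $-\psi$, where $\psi\not\equiv0$ is a continuous negative definite function on $\R^d$ with $\psi(0)=0$. Thus $\E[e^{ip\cdot Y_t}]=e^{-t\psi(p)}$.
\end{assumption}

\begin{assumption}\label{ass:k}
The kernel satisfies $k(t,ts)=t^{\beta-1}k(1,s)$ for some $\beta>0$, called its \emph{order}, and $k(1,\cdot)\in L^{1+\eps}((0,1))$ for some $\eps>0$. The entire function
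$$
\hat\Phi(z)=\sum_{n\ge0}\hat c_nz^n,\qquad \hat c_0=1,\qquad \hat c_n=\hat c_{n-1}\int_0^1k(1,s)s^{\beta(n-1)}ds,
$$
has the form $\hat\Phi(z)=\E[e^{zA}]$ for a random variable $A\ge0$ with $\E[A]>0$.
\end{assumption}

A process $X$ with $X_0=0$ is a \emph{stochastic solution} if $\E[u_0(x+X_t)]$ solves \eqref{eq:main} for every Schwartz function $u_0$. By Theorems 2.1(i) and 2.2 of \cite{BB}, this holds if and only if
\begin{equation}\label{eq:marg}
\E\big[e^{ip\cdot X_t}\big]=\E\big[e^{-At^\beta\psi(p)}\big],\qquad t\ge0,\quad p\in\R^d.
\end{equation}
We say that $X$ has \emph{mixing increments} if the shifts $X\mapsto X_{T+\cdot}-X_T$ preserve its law and form a mixing semiflow. A measurable version of such a solution satisfies \eqref{eq:path} in place of $B$. For mixing we need one more condition.

\begin{assumption}\label{ass:A}
Either $A$ is constant, or $A$ has a density which is locally bounded away from zero on an open interval and vanishes outside of it.
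\end{assumption}

We call $\psi$ \emph{strictly $\alpha$-stable} if $\psi(cp)=c^\alpha\psi(p)$ for all $c>0$. Our main result is the following.

\begin{theorem}\label{thm:main}
There are numbers $0\le\beta_-\le1\le\beta_+\le2$, depending only on $\psi$, such that the following holds for every kernel of order $\beta$ satisfying Assumption~\ref{ass:k}.

\noindent(i) Equation \eqref{eq:main} has a stochastic solution with stationary increments if and only if $\beta_-\le\beta\le\beta_+$.

\noindent(ii) Let Assumption~\ref{ass:A} hold. If $\beta_-<\beta<\beta_+$ and $\beta\ne1$, then \eqref{eq:main} has a stochastic solution with mixing increments. For $\beta=1$, such a solution exists if $A$ is constant or $\psi$ is a quadratic form.

\noindent(iii) If $\psi$ is strictly $\alpha$-stable, the solutions in (i) and (ii) can be chosen $\beta/\alpha$-self-similar.
\end{theorem}

\subsection{Location of the critical orders}

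A \emph{step function} is a finite combination of indicators of bounded intervals with coefficients in $\R^d$. For a step function $f$ and $0<\beta<1$, put
$$
\psi_f(p):=\iint_{s<t}\frac{1-e^{ip\cdot(f(t)-f(s))}}{(t-s)^{1+\beta}}\,ds\,dt .
$$
Let $\C_\beta$ be the closure, under locally uniform convergence, of the convex cone generated by the functions $\psi_f$.

\begin{theorem}\label{thm:loc}
(i) For $0<\beta<1$, one has $\beta\ge\beta_-$ if and only if $\psi\in\C_\beta$.

\noindent(ii) Let $\vartheta:=\frac2\pi\sup\{|\arg\psi(p)|:\psi(p)\ne0\}$. Then $\beta_-\ge\vartheta$ and $\beta_+\le2-\vartheta$. Moreover, $\beta_-=0$ if and only if $\psi$ is real, that is, $Y$ is symmetric.

\noindent(iii) If $\psi$ is strictly $\alpha$-stable, then $\beta_-\le\min\{1,\alpha\}$ and $\beta_+=\max\{1,\alpha\}$.
\end{theorem}

\begin{example}\label{ex:kernels}
For the Caputo kernel with $\beta<1$, the density of $A$ is the Mainardi--Wright function $\mathcal M_\beta$, which is positive and continuous on $(0,\infty)$. So Assumption~\ref{ass:A} holds. The same applies to the time-stretched kernels governing generalized grey Brownian motion.

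For the Saigo--Maeda kernels of \cite[Corollary 4.1]{BB} one has
$$
\E[A^n]=\frac{\Gamma(\lambda_2)\Gamma(\lambda_3+n)}{\Gamma(\lambda_3)\Gamma(\lambda_2+\lambda_1n)},\qquad 0<\lambda_1\le1,\quad 0<\lambda_1\lambda_3\le\lambda_2 .
$$
Comparing moments, $A$ has the law of $W^{\lambda_1}M$ with independent factors. Here $W$ is $\mathrm{Beta}(\lambda_1\lambda_3,\lambda_2-\lambda_1\lambda_3)$ and $M$ has density proportional to $a^{\lambda_3}\mathcal M_{\lambda_1}(a)$; a factor equals $1$ in the respective boundary case. Assumption~\ref{ass:A} holds again.
\end{example}

\begin{example}
The Caputo equation has mixing solutions of \emph{every} order $\beta\in(0,1]$ if and only if $Y$ is symmetric. At the other extreme, if $Y_1$ has a finite non-zero mean, then $\vartheta=1$ and $\beta_-=\beta_+=1$.

For $L=\frac12\Delta$ we have $\beta_-=0$ and $\beta_+=2$. Hence every generalized grey Brownian motion with Hurst index $H\in(0,1)$ has the same one-dimensional marginals as an $H$-self-similar process with mixing increments. The time-averaged squared displacement of this process converges a.s.\ to the ensemble average, although its standardized law is the same non-Gaussian law at all times.
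\end{example}

\begin{remark}
Part (ii) of Theorem~\ref{thm:main} can fail at either end point. Let $Y$ be an $\alpha$-stable subordinator and $\beta=\alpha<1$, so that $\beta=\beta_-$. For a solution with stationary increments, the nonnegative variables $X_h$, $X_{2h}-X_h$ and their mean $X_{2h}/2$ have the same law. Strict concavity of $x^q$, $0<q<\alpha$, forces $X_{2h}=2X_h$. Thus $X_t=tX_1$, which is not ergodic. For strictly $\alpha$-stable $\psi$ and $\beta=\beta_+=\alpha>1$, the same follows from strict convexity of $|x|^q$, $1<q<\alpha$.

We do not decide whether mixing is always possible when $\beta_-<\beta=1<\beta_+$. Inhomogeneous kernels and the diffusion-wave equation lie outside Assumption~\ref{ass:k} and are not treated.
\end{remark}

\section{Proofs for Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Negative definite functions of increments}

Let $\V$ be the vector space of finite sums $\mu=\sum_jp_j\delta_{t_j}$ with $t_j\in\R$, $p_j\in\R^d$ and $\sum_jp_j=0$. We write
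$$
\langle\mu,f\rangle=\sum_jp_j\cdot f(t_j),\qquad \tau_*\mu=\sum_jp_j\delta_{\tau(t_j)},\qquad [s,t]_p=p\delta_t-p\delta_s,
$$
and $\mu^T$ for the translate of $\mu$ by $T$. An \emph{exponent} is a function $\Psi:\V\to\mathbb C$ with $\Psi(0)=0$ such that the kernel $\Psi(\mu)+\overline{\Psi(\mu')}-\Psi(\mu-\mu')$ is positive semidefinite.

We use the following standard facts \cite[Chapter 3]{BCR}. Exponents form a convex cone which is closed under pointwise limits. If $\Psi$ is an exponent, then $\operatorname{Re}\Psi\ge0$ and $e^{-\Psi}$ is positive definite. If $\varphi$ is positive definite with $\varphi(0)=1$, then $1-\varphi$ is an exponent. The Cauchy--Schwarz inequality for the above kernel gives
\begin{equation}\label{eq:CS}
|\Psi(\mu+\mu')-\Psi(\mu)-\Psi(\mu')|\le2|\Psi(\mu)|^{1/2}|\Psi(\mu')|^{1/2}.
\end{equation}
So $|\Psi|^{1/2}$ is subadditive. Every $\mu$ can be written as $\sum_j[t_{j-1},t_j]_{q_j}$ with increasing $t_j$, and then
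\begin{equation}\label{eq:sub}
|\Psi(\mu)|^{1/2}\le\sum\nolimits_j|\Psi([t_{j-1},t_j]_{q_j})|^{1/2}.
\end{equation}

Let $\K_\beta(\psi)$ be the set of translation invariant exponents with $\Psi([0,t]_p)=t^\beta\psi(p)$ for all $t>0$ and $p\in\R^d$. By \eqref{eq:CS} and \eqref{eq:sub}, its elements are jointly continuous in the $t_j$ and $p_j$. By the theorems of Bochner and Kolmogorov, a normalized positive definite function on $\V$ which is continuous in the $p_j$ is the characteristic functional $\E[e^{i\langle\mu,X\rangle}]$ of a process with $X_0=0$.

\begin{lemma}\label{lem:K}
(i) If translation invariant exponents $\Psi_n$ satisfy $\Psi_n([0,t]_p)\to t^\beta\psi(p)$ for all $t>0$ and $p$, then $\K_\beta(\psi)\ne\emptyset$.

\noindent(ii) A stochastic solution with stationary increments exists if and only if $\K_\beta(\psi)\neq\emptyset$.

\noindent(iii) If $\psi$ is strictly $\alpha$-stable and $\K_\beta(\psi)\ne\emptyset$, then some $\Psi\in\K_\beta(\psi)$ satisfies $\Psi(c\mu)=c^\alpha\Psi(\mu)$ and $\Psi((c\,\cdot)_*\mu)=c^\beta\Psi(\mu)$ for all $c>0$.
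\end{lemma}

\begin{proof}
(i) By \eqref{eq:sub}, the sequence is pointwise bounded. By Tychonoff's theorem it has a pointwise cluster point, and this belongs to $\K_\beta(\psi)$.

(ii) If $\Psi\in\K_\beta(\psi)$, then $\E[e^{-A\Psi}]$ is the characteristic functional of a solution with stationary increments. Conversely, let $\varphi$ be the characteristic functional of such a solution, extended to $\V$ by translation invariance. By \eqref{eq:marg}, part (i) applies to $\Psi_n(\mu)=n^\beta\big(1-\varphi((\cdot/n)_*\mu)\big)/\E[A]$.

(iii) The set $\K_\beta(\psi)$ is convex and compact for pointwise convergence. It is preserved by the commuting continuous linear maps which send $\Psi$ to $c^{-\alpha}\Psi(c\mu)$ and to $c^{-\beta}\Psi((c\,\cdot)_*\mu)$. The Markov--Kakutani theorem provides a common fixed point.
\end{proof}

\subsection{A slowly varying substitute for $A$}

Let $\HH=\{(s,t):s<t\}$. Increasing affine maps $\phi$ of $\R$ act on $\HH$ coordinatewise. We call $G\in C^4(\HH)$ \emph{$\delta$-slow} if
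$$
|\pd_s^i\pd_t^jG(s,t)|\le\delta\,(t-s)^{-i-j},\qquad 1\le i+j\le4 .
$$
Moving the end points of an interval outwards, we find for such $G$ that
\begin{equation}\label{eq:slow}
|G(x,y)-G(s,t)|\le\delta\log\frac{y-x}{t-s}\qquad\text{whenever }[s,t]\subset[x,y].
\end{equation}

\begin{lemma}\label{lem:field}
Let Assumption~\ref{ass:A} hold and let $\delta>0$. There is a random $\delta$-slow function $G$ whose law is invariant under all increasing affine maps and mixing under translations, and such that each $e^{G(s,t)}$ has the law of $A$.
\end{lemma}

\begin{proof}
If $A$ is constant, take $G=\log A$. Otherwise let $\nu$ be the density of $\log A$, and let $J$ be the open interval on which it lives.

\emph{Step 1: a stationary ergodic process $g$ on $\R$ with marginal density $\nu$ and four uniformly bounded derivatives.}
Fix $y_*\in J$. Let $\underline\nu(y)$ be the minimum of $1$ and the infimum of $\nu$ over the closed segment from $y_*$ to $y$. Then $\underline\nu>0$ on $J$, and $\underline\nu(y_0)\underline\nu(y_1)\le\nu(y)$ whenever $y$ lies between $y_0$ and $y_1$. Let $(V_n)_{n\in\mathbb Z}$ be i.i.d.\ with density $q(y)=c(1+|y|)^{-3}\underline\nu(y)$.

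Choose a smooth $\chi:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. The $n$-th \emph{passage} is the path
$$
V_n+(V_{n+1}-V_n)\chi(u/\ell_n),\qquad 0\le u\le\ell_n:=(1+|V_n|)(1+|V_{n+1}|).
$$
Its derivatives of orders $1$ to $4$ are bounded by constants. For fixed $a\in[0,\frac12]$, the measure $\E[\ell_0;\,(1-a)V_0+aV_1\in dy]$ has density at most
$$
2c^2\nu(y)\int_\R(1+|y_1|)^{-2}dy_1=4c^2\nu(y),
$$
and the case $a\ge\frac12$ is symmetric. So the expected occupation density $\nu_1$ of a passage satisfies $\nu_1\le4c^2\nu$.

Before the $n$-th passage, let the path rest at $V_n$ for the time $(4c^2\nu-\nu_1)(V_n)/q(V_n)$. A rest and a passage together have expected occupation density $4c^2\nu$, and hence finite mean duration. Let $g$ be the stationary version of the concatenated path. It is a factor of a special flow with integrable roof over a Bernoulli shift, so it is ergodic. Its marginal density is $\nu$.

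\emph{Step 2: definition of $G$.}
Independently of $g$, take a Poisson process on $\R\times(0,\infty)$ with the affine invariant intensity $r^{-2}dx\,dr$. Attach i.i.d.\ marks, uniform on $[-1,1]$, to its points. Keep a point $(x,r)$ if there is no other point $(x',r')$ with $|x-x'|\le r+r'$ and $\frac12\le r/r'\le2$. Denote the kept points by $(x_j,r_j)$ and their marks by $\zeta_j$.

Let $\omega$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. With $z_0=(0,1)$, put
$$
\omega_j(s,t)=\omega\Big(\frac{s-x_j}{r_j}\Big)\omega\Big(\frac{t-x_j}{r_j}\Big),\qquad h(z)=\sum_j\zeta_j\big(\omega_j(z)-\omega_j(z_0)\big).
$$
For given $s$, each dyadic range of $r_j$ contains at most one kept point with $|s-x_j|\le r_j$. Moreover, $\omega_j$ vanishes near $(s,t)$ if $r_j<(t-s)/2$. Summing geometric series, we see that $h$ is well defined and $C$-slow for a deterministic $C$. We also see that the terms with $r_j>R$ contribute $O(1/R)$ on compact sets, with a deterministic constant.

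Put $G=g(\eps h)$. By the chain rule, $G$ is $\delta$-slow for small $\eps>0$. The field $h\circ\phi-h(\phi z_0)$ has the law of $h$, and $g$ is stationary and independent of $h$. Therefore $G\circ\phi$ has the law of $G$. Also $G(z_0)=g(0)$ has density $\nu$.

\emph{Step 3: mixing.}
It suffices to consider bounded Lipschitz functions $F,F'$ of the values of $G$ at points $z_1,\dots,z_n$. Write $z+T$ for the translate of $z$, and put
$$
a_l=h(z_l),\qquad b_l=h(z_l+T)-h(z_0+T),\qquad S=h(z_0+T).
$$
Then $G(z_l)=g(\eps a_l)$ and $G(z_l+T)=g(\eps S+\eps b_l)$.

Fix $R\ge4$ and discard the terms with $r_j>R$ in $a$ and $b$, but not in $S$. The error is $O(1/R)$, uniformly in $T$. The truncated vectors $a^R$ and $b^R$ have the same law. They are independent for large $T$, because they depend on disjoint parts of the Poisson process.

Let $N_T$ count the kept points with $R<r_j<T/2$ and $|x_j|\le r_j/4$. The events that there is a kept point with $16^m\le r_j<2\cdot16^m$ and $|x_j|\le r_j/4$ are independent and have the same positive probability. Hence $N_T\to\infty$ a.s. The marks of these $N_T$ points enter $S$ with coefficient $-1$, and they do not enter $a^R$ or $b^R$. Condition on the Poisson process and on all other marks. Then $S$ is a constant plus a sum of $N_T$ independent uniform variables.

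Let $(U_u)$ be the unitary group of shifts of $g$, and put $F'_b=F'(g(\eps b_1),\dots,g(\eps b_n))$. Averaging $U_{\eps u}$ over a sum $u$ of $N$ uniform variables gives the operator with spectral multiplier $(\sin(\eps\xi)/(\eps\xi))^N$. As $g$ is ergodic, the $L^2$-distance $e_N(b)$ between the image of $F'_b$ and the constant $\E[F'_b]$ decreases to $0$ as $N\to\infty$.

The conditional expectation of the truncated product thus differs from $\E[F_a]\,\E[F'_b]$, evaluated at $(a,b)=(a^R,b^R)$, by at most $\|F\|_\infty e_{N_T}(b^R)$. For every $N$,
$$
\E[e_{N_T}(b^R)]\le\E[e_N(a^R)]+2\|F'\|_\infty\PP(N_T<N).
$$
Letting $T\to\infty$, then $N\to\infty$, and then $R\to\infty$ proves mixing.
\end{proof}

\subsection{Time changes with prescribed moments}

The next proposition is the core of the proof. Nondecreasing right-continuous functions $\tau$ are considered modulo constants, and $\tau(I)=\tau(t)-\tau(s)$ for $I=(s,t]$.

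\begin{proposition}\label{prop:time}
Let $0<\gamma\le2$ and let $\beta$ lie strictly between $\gamma$ and $1$. There is $\delta>0$ such that one can assign, measurably, to every $\delta$-slow $G$ a measure $m_G$ on nondecreasing functions with the following properties.

\noindent(a) For every $I=(s,t]$, $\ \int\tau(I)^\gamma\,m_G(d\tau)=D(s,t):=e^{G(s,t)}(t-s)^\beta$.

\noindent(b) For $\phi(t)=ct+b$, $c>0$, the image of $m_G$ under $\tau\mapsto\tau\circ\phi$ is $c^\beta m_{G\circ\phi}$.

\noindent(c) For every bounded $I$, $\ \int\tau(I)^\gamma\one_{\{\tau(I+T)>0\}}\,m_G(d\tau)\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
For $i+j\le4$, slowness gives
\begin{equation}\label{eq:Dder}
\pd_s^i\pd_t^jD=e^G\,\pd_s^i\pd_t^j(t-s)^\beta+O(\delta)\,e^G(t-s)^{\beta-i-j}.
\end{equation}
By \eqref{eq:slow}, $e^G=O((t-s)^\delta)$ on intervals containing a fixed one, and $e^G=O((t-s)^{-\delta})$ on intervals contained in a fixed one. These bounds will remove all boundary terms below. We take $\delta$ small in terms of $\beta$ and $\gamma$.

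\medskip\noindent\textbf{The case $1<\beta<\gamma$.} Put
$$
F(x,y)=-\frac{(y-x)^{2-\gamma}\,\pd_x\pd_yD}{\gamma(\gamma-1)},\qquad\varrho=-\pd_x\pd_yF .
$$
By \eqref{eq:Dder},
$$
\varrho=\Big(\frac{\beta(\beta-1)(\gamma-\beta)(\gamma-\beta+1)}{\gamma(\gamma-1)}+O(\delta)\Big)e^G(y-x)^{\beta-\gamma-2}>0 .
$$
Since $F=O((y-x)^{\beta+\delta-\gamma})$ for long intervals, we have $\iint_{x<u,\,y>v}\varrho=F(u,v)$.

Let $\tau_{x,y}$ rise linearly from $0$ to $1$ on $[x,y]$ and be constant on either side. Let $m_G$ be the image of $(y-x)^\gamma\varrho\,dx\,dy$ under $(x,y)\mapsto\tau_{x,y}$. We have
$$
|I\cap[x,y]|^\gamma=\gamma(\gamma-1)\iint_{s<u<v<t}(v-u)^{\gamma-2}\one_{\{x<u,\,v<y\}}\,du\,dv .
$$
Hence $\int\tau(I)^\gamma dm_G=-\iint_{s<u<v<t}\pd_u\pd_vD$. This equals $D(s,t)$, because $D$ and its first derivatives vanish on the diagonal when $\beta-\delta>1$. So (a) holds, and (b) follows by scaling. For large $T$, the integral in (c) is at most $|I|^\gamma F(t,s+T)$, which tends to $0$.

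\medskip\noindent\textbf{The case $\gamma<\beta<1$.} We first build a measure which satisfies (a) approximately, and then remove the error.

\emph{Step 1: the target.}
By \eqref{eq:Dder}, $\kappa:=\pd_x\pd_yD=(\beta(1-\beta)+O(\delta))e^G(y-x)^{\beta-2}>0$. The function $D$ vanishes on the diagonal and its first derivatives vanish for infinitely long intervals. Integration therefore gives
\begin{equation}\label{eq:cuts}
D(s,t)=\iint_{x<s<y<t}\kappa\,dx\,dy=\iint_{s<x<t<y}\kappa\,dx\,dy .
\end{equation}

There is a similar formula for each $\tau$ which is unbounded in both directions. Let $K_\tau$ be the image of $\gamma(1-\gamma)(b-a)^{\gamma-2}\one_{\{a<b\}}da\,db$ under $(a,b)\mapsto(\tau^{-1}(a),\tau^{-1}(b))$, restricted to $\HH$. Then
\begin{equation}\label{eq:cuts2}
\tau((s,t])^\gamma=K_\tau(x\le s<y\le t)=K_\tau(s<x\le t<y).
\end{equation}

\emph{Step 2: a family of time changes.}
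Let $(y_j)_{j\in\mathbb Z}$ be a two-sided random walk with $y_0=0$ and integer steps satisfying $\PP(y_1>l)=1/(l+1)$ for $l=0,1,\dots$. Define a $\sigma$-finite translation invariant measure $\mathbf n$ on point configurations by
$$
\int F\,d\mathbf n=\E\int_0^{y_1}F(\{y_j-u\}_j)\,du .
$$
Under $\mathbf n$ the points have intensity one, and the walk is their Palm distribution. The configurations which meet a given interval of length $t$ have measure $\E[\min\{y_1,t\}]\le1+\log(1+t)$.

Given a configuration and a scale $r>0$, each point $v$ defines a \emph{site} $[x,y)=[rv,rv+r)$. The sites are disjoint. Let $\eta:\HH\to[-\frac14,\frac14]$ be measurable. Independently for each site, choose $w$ uniformly in $(x,y)$. Then place two jumps of size $e^{G(x,y)/\gamma}$ at random positions, according to the following table, in which $\eta=\eta(x,y)$:
$$
\begin{array}{l|cccc}
\text{positions}&(x,w)&(w,y)&(x,y)&(w,w)\\\hline
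\text{probability}&\frac14+\eta&\frac14+\eta&\frac14-\eta&\frac14-\eta
\end{array}
$$
Let $\tau$ be the pure jump function with these jumps. Let $m_{G,\eta}$ be its distribution when the scale and the configuration are distributed according to $c_0r^{\beta-1}dr\otimes\mathbf n$. The constant $c_0$ is fixed below.

Since $\E[y_1^{1/2}]<\infty$, we have $y_j=o(j^2)$ a.s. By \eqref{eq:slow}, the jumps in the $j$-th site are then at least a constant times $|j|^{-4\delta/\gamma}$. So $\tau$ is unbounded in both directions if $\delta\le\gamma/4$.

\emph{Step 3: the approximate solution $\eta=0$.}
First let $r=1$, and let $\tau^0$ have the same jump positions as $\tau$ but unit jumps. By translation invariance, the integral of $K_{\tau^0}$ over configurations and jump positions has the form $dx\,\lambda(d\ell)$, where $\ell=y-x$. The integral of $\tau^0((0,t])$ is $2t$, and $\tau^0((0,t])$ is an integer. Using \eqref{eq:cuts2} and H\"older's inequality on the set $\{\tau^0((0,t])>0\}$, we obtain
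$$
\int\min\{\ell,t\}\,\lambda(d\ell)\le C\min\{t,\;t^\gamma\log(2+t)\}.
$$
Integration against $t^{-1-\beta'}dt$ shows that
\begin{equation}\label{eq:lambda}
0<\int\ell^{1-\beta'}\lambda(d\ell)<\infty\qquad\text{for all }\beta'\in(\gamma,1).
\end{equation}
Choose $c_0$ such that $c_0\int\ell^{1-\beta}\lambda(d\ell)=\beta(1-\beta)$.

Now let $r$ be arbitrary. Let $x<y$ be two jump positions, and put $\ell=(y-x)/r$ and $\Lambda=(\ell+2)^2/\ell$. Every site with a jump in $[x,y]$ lies in $[x-r,y+r]$. By \eqref{eq:slow}, all these jumps have size $e^{G(x,y)/\gamma}$ up to factors between $\Lambda^{-\delta/\gamma}$ and $\Lambda^{\delta/\gamma}$.

The atom of $K_\tau$ at $(x,y)$ is an integral of $(b-a)^{\gamma-2}da\,db$ over the two jump intervals. Its ratio to the atom of $K_{\tau^0}$ therefore lies between $e^{G(x,y)}\Lambda^{-4\delta/\gamma}$ and $e^{G(x,y)}\Lambda^{4\delta/\gamma}$. Integrate over the configuration, the jump positions and $r$. It follows that $\int K_\tau\,m_{G,0}(d\tau)$ has a density $\kappa_1$ which lies between the two functions
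$$
c_0\,e^{G(x,y)}(y-x)^{\beta-2}\int\Lambda^{\pm4\delta/\gamma}\ell^{1-\beta}\lambda(d\ell).
$$
By \eqref{eq:lambda} and dominated convergence,
\begin{equation}\label{eq:close}
|\kappa-\kappa_1|\le\eps_\delta\,e^G(y-x)^{\beta-2},
\end{equation}
where $\eps_\delta\to0$ as $\delta\to0$, uniformly in $G$.

Consider the error $R(s,t)=D(s,t)-\int\tau((s,t])^\gamma dm_{G,0}$. By \eqref{eq:cuts} and \eqref{eq:cuts2}, it has both representations \eqref{eq:cuts} with $\kappa-\kappa_1$ in place of $\kappa$. Thus $R$ is continuous and has the weak derivatives
$$
\pd_tR=\int_{-\infty}^s(\kappa-\kappa_1)(x,t)\,dx,\quad \pd_sR=-\int_t^\infty(\kappa-\kappa_1)(s,y)\,dy,\quad \pd_s\pd_tR=\kappa-\kappa_1 .
$$
By \eqref{eq:close} and \eqref{eq:slow}, $|\pd_s^i\pd_t^jR|\le C\eps_\delta e^G(t-s)^{\beta-i-j}$ for $i,j\in\{0,1\}$. Put $Q:=-\pd_x\pd_y\big(R(x,y)/(y-x)\big)$. As $R/(y-x)$ vanishes for infinitely long intervals, we get
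\begin{equation}\label{eq:Q}
|Q|\le C\eps_\delta\,e^G(y-x)^{\beta-3},\qquad R(s,t)=(t-s)\iint_{x<s,\,y>t}Q\,dx\,dy .
\end{equation}

\emph{Step 4: exact correction.}
Fix the sites and their points $w$, and consider one site. For the four columns of the table, the number of its jumps in $(-\infty,s]$ is $1,0,1,0$ if $s\in[x,w)$, and $2,1,1,2$ if $s\in[w,y)$. In both cases the law of this number does not depend on $\eta$. For all other $s$ the number is deterministic.

Different sites are independent. Hence the law of $\tau((s,t])$ depends on $\eta$ only if $x\le s<w\le t<y$ for some site. In that case the numbers of jumps in $(s,t]$ are $1,1,0,2$, and the mean of $\tau((s,t])^\gamma$ changes by $(2-2^\gamma)\eta e^{G(x,y)}$. The triples $(x,w,y)$ have intensity $c_0(y-x)^{\beta-3}dx\,dw\,dy$. Consequently,
\begin{multline*}
\int\tau((s,t])^\gamma dm_{G,\eta}-\int\tau((s,t])^\gamma dm_{G,0}\\
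=c_0(2-2^\gamma)(t-s)\iint_{x<s,\,y>t}\eta\,e^G(y-x)^{\beta-3}dx\,dy .
\end{multline*}
Take
$$
\eta=\frac{Q\,e^{-G}(y-x)^{3-\beta}}{c_0(2-2^\gamma)} .
$$
By \eqref{eq:Q}, we have $|\eta|\le\frac14$ for small $\delta$, and $m_G:=m_{G,\eta}$ satisfies (a). Every step is measurable in $G$, since densities can be chosen as limits of local averages. Every step also commutes with affine maps, the factor $c^\beta$ coming from $r^{\beta-1}dr$. This gives (b).

\emph{Step 5: proof of (c).}
Fix $r$. We have $\tau(I)^\gamma\le\sum2^\gamma e^{G(x,x+r)}$, where the sum runs over the sites whose closure meets $I$. By Campbell's formula, the contribution of the scale $r$ to (c) is at most
$$
\frac{2^\gamma}{r}\int_{s-r}^{t}e^{G(x,x+r)}\,\PP\big([x+ry_j,\,x+ry_j+r]\text{ meets }I+T\text{ for some }j\big)\,dx .
$$
The steps of the walk have infinite mean. So $\PP(l\in\{y_j\}_j)\to0$ as $l\to\infty$, by the renewal theorem \cite[Chapter XIII]{Fe}. The displayed probability involves a bounded number of integers $l$, which tend to infinity with $T$. Hence the contribution of each scale tends to $0$. Property (a) provides an integrable majorant in $r$, and (c) follows.
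\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mathcal B=\{\beta>0:\K_\beta(\psi)\ne\emptyset\}$. This set contains $1$, as the two-sided L\'evy process shows. It is closed in $(0,\infty)$ by Lemma~\ref{lem:K}(i). It lies in $(0,2]$ by \eqref{eq:sub} applied to $[0,2]_p=[0,1]_p+[1,2]_p$.

Let $\gamma\in\mathcal B$ and $\Psi\in\K_\gamma(\psi)$, and let $\beta$ lie strictly between $\gamma$ and $1$. With $m_G$ from Proposition~\ref{prop:time}, put
$$
\Psi_G(\mu):=\int\Psi(\tau_*\mu)\,m_G(d\tau).
$$
If $\mu$ is carried by the closure of $I=(s,t]$, then \eqref{eq:sub} gives $|\Psi(\tau_*\mu)|\le C_\mu\tau(I)^\gamma$. So the integral converges and defines an exponent. Since $\tau$ is nondecreasing, properties (a) and (b) yield
\begin{equation}\label{eq:PsiG}
\Psi_G([s,t]_p)=e^{G(s,t)}(t-s)^\beta\psi(p),\qquad\Psi_G(\phi_*\mu)=c^\beta\Psi_{G\circ\phi}(\mu).
\end{equation}
The choice $G=0$ shows that $\beta\in\mathcal B$. Thus $\mathcal B$ is an interval. Let $\beta_-$ and $\beta_+$ be its end points. Part (i) now follows from Lemma~\ref{lem:K}(ii).

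For (ii), let $\beta\neq1$ be an interior point of $\mathcal B$. Choose $\gamma$ and $\Psi$ as above, and take the random $G$ of Lemma~\ref{lem:field}. Let $X$ have the characteristic functional $\E[e^{-\Psi_G(\mu)}]$. By \eqref{eq:PsiG}, $X$ has stationary increments and satisfies \eqref{eq:marg}.

Let $\mu$ and $\tilde\mu$ be carried by the closure of $I=(s,t]$, and put
$$
\Delta_T=\Psi_G(\mu+\tilde\mu^T)-\Psi_G(\mu)-\Psi_G(\tilde\mu^T).
$$
By \eqref{eq:CS} and the Cauchy--Schwarz inequality,
\begin{align*}
|\Delta_T|&\le C\int\tau(I)^{\gamma/2}\tau(I+T)^{\gamma/2}dm_G\\
&\le C\Big(\int\tau(I)^\gamma\one_{\{\tau(I+T)>0\}}dm_G\Big)^{1/2}D(s+T,t+T)^{1/2}.
\end{align*}
The first factor tends to $0$ by (c), and the law of the second does not depend on $T$. So $\Delta_T\to0$ in probability. All exponents have nonnegative real part, and $G$ is mixing. Therefore
\begin{align*}
\E\big[e^{i\langle\mu+\tilde\mu^T,X\rangle}\big]&=\E\big[e^{-\Psi_G(\mu)}e^{-\Psi_{G(\cdot+T)}(\tilde\mu)}\big]+o(1)\\
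&\longrightarrow\E\big[e^{i\langle\mu,X\rangle}\big]\,\E\big[e^{i\langle\tilde\mu,X\rangle}\big].
\end{align*}
These exponentials span a dense subspace of $L^2$, so $X$ has mixing increments.

Now let $\beta=1$. If $A$ is constant, take $X_t=Y_{At}$. If $\psi$ is a quadratic form, apply Proposition~\ref{prop:time} to $\frac32G$, with order $\frac32$ and $\gamma=2$. It shows that $D^{3/2}$, where $D=e^G|t-s|$ is extended symmetrically, is a squared Hilbert space distance. By Schoenberg's theorem on fractional powers \cite[Chapter 3]{BCR}, so is $D$. Hence there is a quadratic exponent $\Psi_G$ which satisfies \eqref{eq:PsiG}. Here $\Delta_T$ is a finite combination of integrals of $\pd_s\pd_tD$ over rectangles in $I\times(I+T)$. So it is $O(T^{\delta-1})$, and we conclude as before.

For (iii), choose $\Psi$ as in Lemma~\ref{lem:K}(iii). Then $\E[e^{-A\Psi}]$ is self-similar. In the mixing construction we have $\Psi_G(c\mu)=c^\alpha\Psi_G(\mu)$, and \eqref{eq:PsiG} together with the dilation invariance of $G$ gives self-similarity.\qed

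\subsection{Proof of Theorem~\ref{thm:loc}}

(i) For a step function $f$, put
$$
\Psi_f(\mu)=\int_0^\infty\!\!\int_\R\big(1-e^{i\langle\mu,\,f((\cdot-x)/r)\rangle}\big)\,dx\,r^{\beta-2}dr .
$$
For $\mu=[0,t]_p$, the substitution $u=-x/r$, $v=(t-x)/r$ turns $r^{\beta-2}dx\,dr$ into $t^\beta(v-u)^{-1-\beta}du\,dv$. So the integrand is carried by a set of finite measure, and $\Psi_f\in\K_\beta(\psi_f)$. By Lemma~\ref{lem:K}(i), $\psi\in\C_\beta$ implies $\beta\in\mathcal B$.

Conversely, let $\Psi\in\K_\beta(\psi)$. Put $\tau_n=\sum_{j=1}^nj\one_{[j-1,j)}$ and
$$
E_\pm=\iint_{s<t}(\tau_n(t)-\tau_n(s))_\pm^\beta\,(t-s)^{-1-\beta}ds\,dt .
$$
Negative increments occur only for $0\le s<n\le t$. Hence
$$
E_-\le\frac{n}{\beta(1-\beta)},\qquad E_+\ge\sum_{m=1}^{n-1}\frac{(n-m)\,m^\beta}{(m+1)^{1+\beta}}\sim n\log n,
$$
and $E_-/E_+\to0$. Moreover,
\begin{equation}\label{eq:ramp}
\iint_{s<t}\Psi\big((\tau_n)_*[s,t]_p\big)(t-s)^{-1-\beta}ds\,dt=E_+\psi(p)+E_-\overline{\psi(p)} .
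\end{equation}

Let $Z$ have the characteristic functional $e^{-\eps\Psi}$. Then $f=Z\circ\tau_n$ is a random step function. Approximating the law of $(Z_1,\dots,Z_n)$ by finitely supported laws shows that $\E[\psi_f]\in\C_\beta$. As $\eps\to0$, the function $\eps^{-1}\E[\psi_f]$ converges locally uniformly to \eqref{eq:ramp}. Dividing by $E_+$ and letting $n\to\infty$ gives $\psi\in\C_\beta$.

(ii) Let $\Psi\in\K_\beta(\psi)$ and $\psi(p)\neq0$. By translation invariance, $t\mapsto\Psi(p\delta_t-p\delta_0)$ is negative definite on $\R$, and it equals $t^\beta\psi(p)$ for $t>0$. It is thus the exponent of a strictly $\beta$-stable law. This forces $|\arg\psi(p)|\le\frac\pi2\min\{\beta,2-\beta\}$, which gives both bounds. In particular, $\beta_-=0$ implies that $\psi$ is real.

Conversely, for $f=v\one_{[0,1)}$ we have $\psi_f(p)=\frac2{\beta(1-\beta)}(1-\cos(p\cdot v))$. By the L\'evy--Khintchine formula, every real $\psi$ lies in $\C_\beta$ for all $\beta\in(0,1)$.

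(iii) The exponent $\Psi(\mu)=\psi(\sum_jt_jp_j)$ shows that $\alpha\in\mathcal B$. For the upper bound, let $Z$ have characteristic functional $e^{-\Psi}$ with $\Psi\in\K_\beta(\psi)$. For $0<q<\alpha$ we have $0<\E|Z_1|^q<\infty$. Writing $Z_2=Z_1+(Z_2-Z_1)$ gives $2^{q\beta/\alpha}\le2^{\max\{1,q\}}$. Now let $q\uparrow\alpha$.\qed

\section{Stochastic solutions for equations with Riesz--Feller derivatives}\label{sec:RF}

In this section $d=1$, and $L$ is the Riesz--Feller derivative \cite{MLP}, for which
$$
\psi(p)=\psi_{\alpha,\theta}(p):=|p|^\alpha e^{i\sign(p)\theta\pi/2},\qquad0<\alpha<2,\quad|\theta|\le\min\{\alpha,2-\alpha\}.
$$
By Theorem~\ref{thm:loc}(iii), every $\theta$ is admissible for $1\le\beta\le\max\{1,\alpha\}$, and none is admissible for larger $\beta$. So let $0<\beta<1$.

For a real step function $f\ne0$, integration over $s$ at fixed $t-s$ gives
\begin{equation}\label{eq:null}
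\iint_{s<t}(f(t)-f(s))(t-s)^{-1-\beta}ds\,dt=0 .
\end{equation}
Hence $\psi_f(p)=O(p^2)$ at $0$, and we may define
$$
M_f:=\int_0^\infty\psi_f(p)\,p^{-1-\alpha}dp,\qquad\theta^*=\theta^*(\alpha,\beta):=\frac2\pi\sup_f|\arg M_f| .
$$

For $\alpha\ne1$ this has a simple meaning. Split the Gagliardo energy of $f$ into its upward and downward parts,
$$
\cE_\pm(f)=\iint_{s<t}\frac{(f(t)-f(s))_\pm^\alpha}{(t-s)^{1+\beta}}\,ds\,dt .
$$
Using \eqref{eq:null} when $\alpha>1$, one finds $M_f=-\Gamma(-\alpha)(e^{-i\pi\alpha/2}\cE_++e^{i\pi\alpha/2}\cE_-)$. Therefore
\begin{equation}\label{eq:rho}
\tan\frac{\pi\theta^*}2=\rho^*\Big|\tan\frac{\pi\alpha}2\Big|,\qquad\text{where}\quad\frac{1-\rho^*}{1+\rho^*}=\inf_f\frac{\cE_-(f)}{\cE_+(f)} .
\end{equation}
Here $\rho^*$ is the threshold for the usual skewness parameter $\rho\in[-1,1]$.

\begin{theorem}\label{thm:RF}
Let Assumption~\ref{ass:k} hold with $0<\beta<1$.

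\noindent(i) A stochastic solution with stationary increments exists if and only if $|\theta|\le\theta^*$. It can be chosen self-similar. If $|\theta|<\theta^*$ and Assumption~\ref{ass:A} holds, it can in addition be chosen with mixing increments.

\noindent(ii) One has
$$
\begin{cases}
\theta^*=\alpha,&\alpha\le\beta,\\
\theta^*=\beta,&\beta<\alpha\le1-\beta,\\
0<\theta^*<\min\{\beta,2-\alpha\},&\alpha>\max\{\beta,1-\beta\}.
\end{cases}
$$

\noindent(iii) Let $\alpha>1$ and $a=(1-\beta)/\alpha$, and put
$$
I=\int_0^\infty\big(u^{-a}-(1+u)^{-a}\big)^\alpha du,\qquad J=\int_0^1\big(u^{-a}+(1-u)^{-a}\big)^\alpha du .
$$
Then
$$
\Big(\frac{1-2^{\beta-1}}\alpha\Big)^\alpha\le\frac{1-\rho^*}{1+\rho^*}\le\frac{2I}J<\beta I .
$$
In particular, $1-\rho^*$ is of exact order $(1-\beta)^\alpha$ as $\beta\uparrow1$.
\end{theorem}

\begin{proof}
(i) The function $\int_0^\infty\psi_{cf}(p)c^{-1-\alpha}dc$ belongs to $\C_\beta$ and equals $M_fp^\alpha$ for $p>0$. Replacing $f$ by $-f$ conjugates it. Since $\C_\beta$ is a closed convex cone, it contains $\psi_{\alpha,\theta}$ whenever $|\theta|\le\theta^*$.

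Conversely, let $\Psi\in\K_\beta(\psi_{\alpha,\theta})$ be as in Lemma~\ref{lem:K}(iii), and let $Z$ have characteristic functional $e^{-\Psi}$. The vector $(Z_1,\dots,Z_n)$ is $\alpha$-stable. So it has no Gaussian part, and its L\'evy measure is $c^{-1-\alpha}dc\,\sigma(dv)$ in polar coordinates.

Insert its L\'evy--Khintchine formula into \eqref{eq:ramp} with $p=1$. The drift and the compensator are linear in the increments, so they drop out by \eqref{eq:null}. With $v_0=0$, we obtain
$$
E_+e^{i\theta\pi/2}+E_-e^{-i\theta\pi/2}=\int M_{v\circ\tau_n}\,\sigma(dv).
$$
The right-hand side lies in the sector $|\arg z|\le\pi\theta^*/2$. Letting $n\to\infty$ gives $|\theta|\le\theta^*$.

Finally, each $M_f$ is continuous in $\beta$. So $|\theta|<\theta^*(\alpha,\beta)$ implies $\beta_-<\beta$, and Theorem~\ref{thm:main} applies.

\medskip
(iii) For all real $x$ and $y$,
$$
(x+y)_+^\alpha\ge x_+^\alpha+y_+^\alpha-\alpha x_+^{\alpha-1}y_--\alpha y_+^{\alpha-1}x_- .
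$$
This is superadditivity if $x$ and $y$ have the same sign, and convexity otherwise. Apply it to the increments of $f$ over $(s,s+r]$ and $(s+r,s+2r]$, and integrate against $r^{-1-\beta}dr\,ds$. H\"older's inequality gives
$$
2^\beta\cE_+\ge2\cE_+-2\alpha\,\cE_+^{1-1/\alpha}\cE_-^{1/\alpha},
$$
which is the lower bound.

For the upper bound, let $\psi_+$ be the totally skewed $\alpha$-stable exponent with positive jumps, and let $f(u)=\sign(u)|u|^{-a}$. The exponent $\int_\R\psi_+(\langle\mu,f(\cdot-x)\rangle)\,dx$ belongs to $\K_\beta(J\psi_++2I\overline{\psi_+})$. By (i), the skewness $(J-2I)/(J+2I)$ is at most $\rho^*$. Strict superadditivity gives $J>2/\beta$. The last assertion follows from $I\le a^\alpha\int_0^\infty u^{\beta-1}\log^\alpha(1+1/u)\,du$.

\medskip
(ii) The first line follows from Theorem~\ref{thm:loc}(iii). In all cases $\theta^*\le\beta$, by Theorem~\ref{thm:loc}(ii).

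Let $\beta<\alpha<1-\beta$, and consider
$$
\Psi(\mu)=\int_0^\infty\!\!\int_0^\pi\big(-i\langle\mu,\tan(u+r\,\cdot)\rangle\big)^\alpha du\;r^{-1-\beta}dr .
$$
The function $r\mapsto\int_0^\pi|\tan(u+r)-\tan u|^\alpha du$ is bounded. Treating separately the points within distance $2r$ of the pole, we see that it is $O((r^\alpha+r^{1-\alpha})\log(1/r))$ as $r\to0$. So the integral converges absolutely. Since $(-ix)^\alpha$ is negative definite, $\Psi$ is a translation invariant exponent. It satisfies $\Psi([0,t]_p)=t^\beta p^\alpha\Psi([0,1]_1)$ for $t,p>0$.

To find the argument of $\Psi([0,1]_1)$, write $(-ix)^\alpha=C\int_0^\infty(1-e^{icx})c^{-1-\alpha}dc$ with $C>0$. The tangent maps the upper half-plane into itself. Hence $e^{ic\tan u}$ has a Fourier series $\sum_{n\ge0}b_n(c)e^{2inu}$ without negative frequencies, and
$$
\frac1\pi\int_0^\pi\big(1-e^{ic(\tan(u+r)-\tan u)}\big)du=\sum_{n\ge0}|b_n(c)|^2(1-e^{2inr}).
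$$
For $n\ge1$, the integral of $1-e^{2inr}$ against $r^{-1-\beta}dr$ is a positive multiple of $e^{-i\pi\beta/2}$. The interchange with the sum is justified by Tonelli's theorem for the real parts and by $|1-e^{ix}|\le\min\{2,|x|\}$. Thus $\theta=-\beta$ is admissible, and $\theta^*=\beta$. The case $\alpha=1-\beta$ follows from Lemma~\ref{lem:K}(i) by letting $\alpha\uparrow1-\beta$.

Now let $\alpha>\max\{\beta,1-\beta\}$. For $f=\one_{[0,1)}-\one_{[1,2)}$, the imaginary part of $\psi_f$ is a positive multiple of $\sin2p-2\sin p$. Its integral against $p^{-1-\alpha}dp$ is $(2-2^\alpha)\Gamma(-\alpha)\sin(\pi\alpha/2)$, to be read as $-2\log2$ for $\alpha=1$. This is not zero, so $\theta^*>0$. The bound $\theta^*<2-\alpha$ follows from (iii) if $\alpha>1$, and from $\theta^*\le\beta$ otherwise.

It remains to exclude $\theta^*=\beta$. In that case there is a measurable process $Z$ such that, for $p>0$ and all real $s,t$,
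$$
\E\big[e^{ip(Z_t-Z_s)}\big]=\exp\big(-p^\alpha(-i(t-s))^\beta\big)=\int_0^\infty e^{i(t-s)\xi}\nu_p(d\xi),
$$
where $\nu_p$ is a one-sided stable law. Let $u_p(x+iy)$ be the Poisson integral of $t\mapsto e^{ipZ_t}$. As $\nu_p$ is carried by $[0,\infty)$, we have
$$
\E|\bar\pd u_p|^2=0,\qquad\E|u_p|^2=\int_0^\infty e^{-2y\xi}\nu_p(d\xi)=\exp(-p^\alpha(2y)^\beta).
$$
So, almost surely, $u_p$ is holomorphic and bounded by $1$ for all rational $p>0$. Comparing boundary values gives $u_{p+p'}=u_pu_{p'}$. In particular, $u_1$ has holomorphic roots of every order and hence has no zeros. Therefore $|u_p|=e^{-pv}$ for a harmonic function $v\ge0$.

Harnack's inequality in the half-plane gives $|\nabla v|\le v/y$, and so
$$
y^2\Delta e^{-2pv}\le p^2\pd_p^2e^{-2pv}.
$$
Both sides are locally bounded by deterministic constants, so we may take expectations. We have $\E[e^{-2pv}]=e^{-w}$ with $w=p^\alpha(2y)^\beta$, for all $p>0$ by continuity. The result is
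$$
\beta(1-\beta)w+\beta^2w^2\le\alpha(1-\alpha)w+\alpha^2w^2 .
$$
Letting $w\to0$ gives $(\alpha-\beta)(1-\alpha-\beta)\ge0$, a contradiction.
\end{proof}

\begin{remark}
For $\alpha>1$ and $\beta<1$, the solutions of \cite[Theorem 5.1(ii)]{BB} cover the range $|\rho|\le(1-\beta I)/(1+\beta I)$. By (iii), the true range is strictly larger, but it never includes total skewness. We have no closed formula for $\theta^*$ when $\alpha>\max\{\beta,1-\beta\}$. For $\alpha>1$ it is natural to expect that the infimum in \eqref{eq:rho} equals $2I/J$, but we have not proved this.
\end{remark}

The final example shows what these results say about self-similar processes, without reference to an equation.

\begin{example}
The kernel $k(t,s)=\beta s^{\beta-1}$ gives $A=1$. Put $\beta=\alpha H$. The strictly stable law with exponent $\psi_{\alpha,\theta}$ is then the law at time $1$ of an $H$-self-similar process with stationary increments if and only if one of the following holds:
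\begin{itemize}
\item $\min\{1,1/\alpha\}\le H\le\max\{1,1/\alpha\}$;
\item $H<\min\{1,1/\alpha\}$ and $|\theta|\le\theta^*(\alpha,\alpha H)$.
\end{itemize}
The upper bound on $H$ is classical \cite[Chapter 7]{ST}. In the second case totally skewed laws never occur, and for $\alpha\le1/(1+H)$ the condition is simply $|\theta|\le\alpha H$.
\end{example}

\end{document}
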